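# Level matching, flux quantisation and doubled twisted tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** In [1, 2] a sigma model on a doubled twisted torus $\mathcal X=\Gamma\backslash\mathcal G$ was used to describe a flux background together with its duals, and a six-dimensional example with fluxes $(m,n)$ was worked out. We determine, in all dimensions, the doubled groups for which the winding sectors of this model can have integer world-sheet spin. Apart from compact semisimple factors, $\mathcal G$ must be nilpotent, so elliptic and hyperbolic duality twists are excluded. A nilpotent $\mathcal X$ with integer spins and unit volume always has a globally geometric polarisation. For groups of step at most three we find all such $\Gamma$. In six dimensions they are the examples of [2] with $m,n$ even and $mn$ divisible by three. For all other $(m,n)$, the duality group proposed in [1, 2] omits a large diffeomorphism of the nilmanifold.

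## 1 Introduction

T-duality mixes momentum with winding. A doubled geometry makes this manifest by treating both as winding numbers in a space of twice the dimension. For a torus, this picture is consistent when the winding vectors form an even self-dual lattice [3]. Evenness gives integer world-sheet spin, and self-duality gives the doubled torus unit volume. This paper studies the same two conditions when fluxes make the doubled geometry non-abelian.

### 1.1 Doubled twisted tori

Let $\mathcal G$ be a connected Lie group whose algebra $\mathfrak g$ has brackets $[T_M,T_N]=t_{MN}{}^PT_P$ and an invariant metric $L$ of signature $(D,D)$. We assume that its Levi factor has finite centre, as holds for every matrix group and every solvable group. A doubled twisted torus is a quotient $\mathcal X=\Gamma\backslash\mathcal G$ by a lattice, meaning a discrete cocompact subgroup.

The sigma model on $\mathcal X$ was introduced by Hull and Reid-Edwards [1]. Reid-Edwards [2] showed that one six-dimensional $\mathcal X$ gives a nilmanifold with $H$-flux, a T-fold or an $R$-flux background, according to the polarisation. That paper left open whether the duality group $\mathcal O(\mathbb Z)$ equals $\mathrm{Aut}(\mathcal G;\Gamma,L)$, the group of automorphisms preserving $\Gamma$ and $L$.

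The construction has since been applied to higher-dimensional nilmanifolds [4] and to elliptic twists [5]. Fluxes have been quantised by requiring integral monodromy [6], and the orbifold realisations of the $O(3,3)$ gaugings were recently classified [7]. Lattices in certain groups with bi-invariant metrics are studied in [8]. The closest idea to ours is that of Klimčík and Ševera [9], who let the fundamental group of a Drinfel'd double play the role of the Narain lattice. To our knowledge, the integer-spin condition on $\Gamma$ has not been analysed.

### 1.2 Level matching and flux quantisation

Write $q(X)=\frac12L(X,X)$. We show in section two that a winding sector $e^X\in\Gamma$ has spin $q(X)$ modulo one. We call $\Gamma$

- *level-matched* if $q(X)\in\mathbb Z$ whenever $e^X\in\Gamma$;
- *weakly level-matched* if all these values lie in $\frac1k\mathbb Z$ for some fixed integer $k$;
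- *Narain* if it is level-matched and $\mathcal X$ has unit volume in the metric $L$.

Unit volume is the normalisation used in [2].

**Theorem 1.** *If $\Gamma$ is weakly level-matched, then $\mathfrak g$ is an orthogonal direct sum $\mathfrak k\oplus\mathfrak n$. Here $\mathfrak k$ is compact semisimple with $q$ rational on its coroot lattice, and $\mathfrak n$ is nilpotent with $t$ and $L$ rational in some basis. Conversely, every such algebra has a group with a weakly level-matched lattice.*

**Theorem 2.** *Suppose $\mathfrak g$ has no compact simple ideal. If $\Gamma$ is Narain, then $\mathcal X$ has a globally geometric polarisation, in which it describes a nilmanifold with $H$-flux. Conversely, the double of any nilpotent algebra with rational structure constants and rational $H$-flux admits a Narain lattice.*

**Theorem 3.** *Let $\mathcal G$ be simply connected and nilpotent of step at most three. Its Narain lattices are exactly the sets $\exp\Lambda$, where $\Lambda\subset\mathfrak g$ is an even self-dual additive lattice satisfying*

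$$[x,y]\in2\Lambda,\qquad q([x,y])\in3\mathbb Z\qquad\text{for all }x,y\in\Lambda. \tag{1.1}$$

Section two derives the spin formula and applies it to the example of [2]. Section three proves Theorem 1. Section four proves Theorems 2 and 3 and classifies the six-dimensional case. Section five treats the duality group.

## 2 World-sheet spin and the nilmanifold with $H$-flux

### 2.1 The spin of a winding sector

Take $\sigma\sim\sigma+1$ and path integral weight $e^{2\pi iS}$. Let $\mathcal P=g^{-1}\mathrm dg$ and $J=\mathcal P_\sigma$. The self-duality constraint of [1, 2] is $\mathcal P_\tau=\mathcal EJ$, where $\mathcal E=L^{-1}\mathcal M$ and $\mathcal M$ is the constant generalised metric. The Maurer–Cartan equation becomes

$$\partial_\tau J=\partial_\sigma(\mathcal EJ)+[J,\mathcal EJ].$$

This is the Hamiltonian system of [10]. A functional $F$ generates $\delta J=\partial_\sigma\xi+[J,\xi]$ with $\xi=L^{-1}\delta F/\delta J$. The Hamiltonian is $\frac12\oint\mathcal M(J,J)$, and translations in $\sigma$ are generated by

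$$\mathsf P=\oint q(J)\,\mathrm d\sigma .$$

In a geometric polarisation this is the usual $\oint p_i\,\partial_\sigma x^i$, which fixes its normalisation and its additive constant.

A closed string in $\mathcal X$ satisfies $g(\sigma+1)=\gamma g(\sigma)$ for some $\gamma\in\Gamma$. Each connected family of such strings sweeps out a symplectic leaf of the current algebra. The flow of $\mathsf P$ through one period returns every point of the leaf to itself. It therefore acts on the prequantum line bundle, and on all its sections, by a single phase.

If $\gamma=e^X$, the string $g=e^{\sigma X}$ has constant current $J=X$ and is a fixed point of the flow. Evaluating the phase there gives

$$e^{2\pi i\mathsf P}=e^{2\pi i\,q(X)}. \tag{2.1}$$

A local bosonic theory on the circle needs this phase to be one. For abelian $\mathcal G$ this is evenness of the lattice, and for compact simply connected $\mathcal G$ it is integrality of the level.

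The undoubled nilmanifold model gives the same condition. There a constant current describes a string sliding along itself. This periodic motion sweeps out no area and has action $q(X)$, so the Bohr–Sommerfeld rule requires $q(X)\in\mathbb Z$.

Equation (2.1) is our only physical input. It concerns the prequantised model; we do not construct the interacting quantum theory. The weak condition in Theorem 1 allows for fermions and for zero-point shifts with bounded denominator.

### 2.2 The six-dimensional example

In a nilpotent group put $Z(s)=\log(e^Xe^{sY})$. Then $Z'-Y\in[Z,\mathfrak g]$, so invariance of $L$ gives

$$\frac{\mathrm d}{\mathrm ds}\,q(Z(s))=L(Z(s),Y). \tag{2.2}$$

For step at most three, the Baker–Campbell–Hausdorff (BCH) formula is

$$\log(e^Xe^Y)=X+Y+\tfrac12[X,Y]+\tfrac1{12}[X-Y,[X,Y]]. \tag{2.3}$$

The right side of (2.2) is then $L(X,Y)+2s\,q(Y)-\frac s6q([X,Y])$. Integrating gives

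$$q\big(\log(e^Xe^Y)\big)=q(X)+q(Y)+L(X,Y)-\tfrac1{12}\,q([X,Y]). \tag{2.4}$$

The example of [2] has $L(T_i,T_{j+3})=\delta_{ij}$, $t_{123}=-m$ and $t_{126}=-n$. The generators $T_3,\dots,T_6$ span an abelian ideal, and for $u$ in this ideal

$$[T_1,T_2]=v:=-nT_3-mT_6,\qquad [T_1,u]=-L(v,u)T_5,\qquad [T_2,u]=L(v,u)T_4 .$$

Note that $q(v)=mn$.

The identifications in section 3.1 of [2] are the unit-time flows of the right-invariant vector fields. The lattice $\Gamma_{m,n}$ used there is thus generated by the $e^{T_M}$. The commutator of $e^{T_1}$ and $e^{T_2}$ is $\exp(v+mn(T_4-T_5))$. Hence $\Gamma_{m,n}$ has unit covolume and consists of the elements

$$\gamma=e^{aT_1}e^{bT_2}e^u,\qquad a,b\in\mathbb Z,\quad u\in\mathrm{span}_{\mathbb Z}(T_3,\dots,T_6).$$

Two applications of (2.4) give

$$q(\log\gamma)\equiv-\frac{mn}{12}\,a^2b^2+\frac{ab}{2}\,L(v,u)\pmod 1. \tag{2.5}$$

So $\Gamma_{m,n}$ is level-matched exactly when

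$$m\equiv n\equiv0\pmod 2,\qquad mn\equiv0\pmod 3. \tag{2.6}$$

For $m=n=1$, a string winding diagonally around the base has spin $-\frac1{12}$ or $\frac5{12}$. Section 4.3 shows that no other lattice of unit covolume repairs this.

The gauging in [2] nevertheless recovers the nilmanifold model for all $(m,n)$. There is no conflict, because gauging removes the dual directions together with their periods, and the momenta are then quantised afresh. What fails is the identification of those momenta with windings in $\mathcal X$.

## 3 Admissible doubled groups

We use four standard facts.

**(F1)** [11, ch. 5] Let $\Gamma_N$ be a lattice in a simply connected nilpotent group $N$.

- The set $\log\Gamma_N$ spans a rational form $\mathfrak n_{\mathbb Q}$ and lies between two additive lattices.
- Every additive lattice in $\mathfrak n_{\mathbb Q}$ lies in the logarithm of a lattice commensurable with $\Gamma_N$.
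- The group of a rational subalgebra meets $\Gamma_N$ cocompactly.
- Every complete flag of rational ideals has an adapted *Mal'cev basis* $X_1,\dots,X_d$, with $\Gamma_N=\{e^{c_dX_d}\cdots e^{c_1X_1}:c_i\in\mathbb Z\}$. This basis spans a cell of volume $\mathrm{vol}(\Gamma_N\backslash N)$.

**(F2)** [12, 13] If a connected Lie group has no non-trivial connected compact semisimple normal subgroup, each lattice meets its nilradical cocompactly. If its Levi factor has no compact factor, each lattice meets its radical cocompactly.

**(F3)** [14, VII §3] Two Cartan subalgebras of a solvable Lie algebra over $\mathbb Q$ are conjugate under $e^{\mathrm{ad}\,y}$, with $y$ in the derived algebra.

**(F4)** [15, Introduction; 16, Theorem 1.1] Let $S$ be semisimple with finite centre and no compact factor, and let $\Gamma_S$ be an irreducible lattice. Let $A\ne0$ have $\mathrm{ad}_A$ diagonalisable over $\mathbb R$. Then the flow $e^{sA}$ on $\Gamma_S\backslash S$ mixes exponentially: correlations decay as $e^{-\delta s}$ times a product of Sobolev norms.

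Now let $\Gamma$ be weakly level-matched with denominator $k$. Passing to a covering group changes neither $\mathcal X$ nor the set $\{X:e^X\in\Gamma\}$. We may therefore take $\mathcal G=S\ltimes R$, with $R$ solvable and simply connected and $S$ a product of simple groups with finite centre.

### 3.1 Removing a factor

Suppose $\mathcal G=\mathcal G_1\times\mathcal G_2$ orthogonally. Let $\mathcal G_1$ be either compact semisimple, or simply connected nilpotent with $\Gamma\cap\mathcal G_1$ cocompact in it. The projection $\Gamma_2$ of $\Gamma$ to $\mathcal G_2$ is then a lattice. We claim that it is weakly level-matched.

Given $e^{X_2}\in\Gamma_2$, choose $X_1$ with $e^{X_1+X_2}\in\Gamma$. It suffices to bound the denominator of $q(X_1)$.

In the compact case, let $\Lambda$ be the kernel of $\exp$ on a maximal abelian subalgebra containing $X_1$; all such lattices are isometric. In the nilpotent case, let $\Lambda$ be a fixed additive lattice inside $\log(\Gamma\cap\mathcal G_1)$. In both cases $L$ is rational and non-degenerate on $\Lambda$.

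For $Y\in\Lambda$, consider $q(X_1+sY)+q(X_2)$ in the compact case and $q(\log(e^{X_1}e^{sY}))+q(X_2)$ in the nilpotent case. This is a polynomial in $s$, of degree at most some fixed $d$, with values in $\frac1k\mathbb Z$ at integer $s$. By (2.2) its linear coefficient is $L(X_1,Y)$, which therefore lies in $\frac1{k\,d!}\mathbb Z$. So $X_1$ lies in a fixed multiple of the dual lattice $\Lambda^*$, and the claim follows.

We use this first to remove the compact simple factors that commute with $R$. On these, $q$ is rational on the coroot lattice, because $1\in\Gamma$.

By (F2), the remaining lattice meets the nilradical $N$ in a lattice $\Gamma_N$. By (F1) and weak level matching, $L$ is rational on $\mathfrak n_{\mathbb Q}$. Hence

$$\mathfrak j=\mathfrak n\cap\mathfrak n^\perp$$

is a rational null ideal. It is abelian, since $[\mathfrak n,\mathfrak n^\perp]=0$. Thus $\mathfrak j_{\mathbb Z}=\mathfrak j\cap\log\Gamma_N$ is a full additive lattice in $\mathfrak j$.

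### 3.2 The Levi factor commutes with the radical

Let $\mathfrak s$ be a simple factor of the Levi subalgebra, with Killing form $B$, and let $\mathfrak r$ be the radical. Define $\pi:\mathfrak j\to\mathfrak s$ by $B(\pi y,Z)=L(y,Z)$ for $Z\in\mathfrak s$. This map is $\mathfrak s$-equivariant, so it is zero or onto. Suppose it is onto.

Recall that $[\mathfrak g,\mathfrak r]\subset\mathfrak n\subset\mathfrak j^\perp$. For $\beta\in\mathfrak s$, and for $Z\in\mathfrak g$ with $\mathfrak s$-component $Z_{\mathfrak s}$, it follows that

$$L([y,\beta],Z)=L(y,[\beta,Z_{\mathfrak s}])=B([\pi y,\beta],Z_{\mathfrak s}).$$

So $\beta$ commutes with $y$ whenever it commutes with $\pi y$.

The group of $\mathfrak s$ has finite centre, so it contains a circle. Choose $\beta_0\neq0$ with $e^{\beta_0}=1$, and a regular element $Y_0$ of a Cartan subalgebra containing $\beta_0$. On a small open convex cone $C$ around $Y_0$, the centraliser of $Y$ is conjugate to that of $Y_0$ by an element depending smoothly on the ray of $Y$. Conjugating $\beta_0$ gives a smooth scale-invariant function $\beta(Y)$ with

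$$[\beta(Y),Y]=0,\qquad e^{\beta(Y)}=1 .$$

Put $f(Y)=B(\beta(Y),Y)$. A variation of $\beta$ has the form $[\xi,\beta]$, which is orthogonal to $Y$. Hence $\mathrm df_Y=B(\beta(Y),\cdot)$.

Take $y\in\mathfrak j_{\mathbb Z}$ with $\pi y\in C$, and let $\beta=\beta(\pi y)$. Both $e^\beta$ and $e^{\beta+y}=e^y$ lie in $\Gamma$, so

$$f(\pi y)=q(\beta+y)-q(\beta)\in\tfrac1k\mathbb Z .$$

For any $y'\in\mathfrak j_{\mathbb Z}$, taking a limit through integers $\ell$ gives

$$B(\beta(\pi y),\pi y')=\lim_{\ell\to\infty}\big[f(\ell\pi y+\pi y')-f(\ell\pi y)\big]\in\tfrac1k\mathbb Z .$$

The rays through $\pi(\mathfrak j_{\mathbb Z})$ are dense, so continuity forces $\beta(Y)$ to be constant on $C$. Then $\beta_0$ commutes with an open subset of $\mathfrak s$, which is impossible.

Therefore $\pi=0$, that is, $\mathfrak s\subset\mathfrak j^\perp=\mathfrak n+\mathfrak n^\perp$. Every element of $\mathfrak s$ then acts nilpotently on $\mathfrak n$. Engel's theorem and simplicity give $[\mathfrak s,\mathfrak n]=0$, and so

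$$[\mathfrak s,\mathfrak r]\subset[\mathfrak s,[\mathfrak s,\mathfrak r]]\subset[\mathfrak s,\mathfrak n]=0 .$$

Thus $\mathcal G=S\times R$ orthogonally, and $S$ has no compact factor. By (F2), $\Gamma\cap R$ is a lattice in $R$.

### 3.3 The radical is nilpotent

In this subsection replace $(\mathcal G,\Gamma)$ by $(R,\Gamma\cap R)$. Now $[\mathfrak g,\mathfrak g]\subset\mathfrak n$, so $\mathfrak n^\perp$ is central and equals $\mathfrak j$. Set

$$\bar{\mathfrak g}=\mathfrak g/\mathfrak j\cong\mathfrak n^*,\qquad W=\mathfrak n/\mathfrak j .$$

Call $X\in\bar{\mathfrak g}$ rational if $L(X,\mathfrak n_{\mathbb Q})\subset\mathbb Q$. This rational structure is $\Gamma$-invariant and restricts to the natural one on $W$. The identity $L([X,y],y')=L(X,[y,y'])$ shows that a rational $X$ acts on $W$ by a rational matrix.

Fix $\gamma\in\Gamma$. Since $\gamma$ need not be an exponential, we first find an exponential in $\Gamma\cap\gamma^\ell N$ for some $\ell\ge1$.

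Choose a rational regular element $A\in\bar{\mathfrak g}$. The generalised kernel $\mathfrak h$ of $\mathrm{ad}_A$ is a Cartan subalgebra, and $\bar{\mathfrak g}=\mathfrak h+W$. The ideal $\mathfrak a=\mathbb RA+W$ is a rational Lie algebra preserved by $\gamma$, and $\mathfrak c=\mathfrak h\cap\mathfrak a$ is a rational Cartan subalgebra of it. By (F3), there is $y\in\mathfrak n_{\mathbb Q}$ such that $e^y\gamma$ normalises $\mathfrak c$.

The normaliser of $\mathfrak c$ in the group $\exp\mathfrak h\,\exp W$ of $\bar{\mathfrak g}$ is $\exp\mathfrak h$. Indeed, $\exp\mathfrak h$ normalises $\mathfrak c$. If $w\in W$ and $e^w$ normalises $\mathfrak c$, then so does the nilpotent operator $\mathrm{ad}_w$. This gives $[A,w]\in\mathfrak h$, and hence $w\in\mathfrak h$. Since $\mathfrak j$ is central, $e^y\gamma$ is an exponential in $\mathcal G$.

For some $r$, the element $e^y$ is an $r$-th root of an element of $\Gamma_N$. By (F1), all such roots generate a lattice $\Gamma_N'$, which $\Gamma$ normalises. As $\Gamma$ has finite index in $\Gamma\Gamma_N'$, some power satisfies

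$$(e^y\gamma)^\ell=e^X\in\Gamma .$$

For $z\in\mathfrak j_{\mathbb Z}$ we have $e^{X+z}\in\Gamma$, so $L(X,z)=q(X+z)-q(X)$ is rational. A rational functional on $\mathfrak j$ extends to one on $\mathfrak n$. Hence $X$ is congruent to a rational element modulo $\mathfrak j^\perp=\mathfrak n$.

By Lie's theorem, adding an element of $\mathfrak n$ does not change the eigenvalues of $\mathrm{ad}_X$. Each eigenvalue $\lambda$ on $W$ is therefore algebraic. But $e^\lambda$ is also algebraic, because $e^X\in\Gamma$ acts rationally on $W$. The Hermite–Lindemann theorem, that $e^\lambda$ is transcendental for algebraic $\lambda\neq0$, gives $\lambda=0$.

The operator $\mathrm{ad}_X$ vanishes on $\mathfrak j$ and on $\mathfrak g/\mathfrak n$, so it is nilpotent and $X\in\mathfrak n$. Thus $\gamma^\ell\in N$. Since $R/N$ is a vector group, we get $\Gamma\subset N$, and cocompactness gives $R=N$.

### 3.4 Non-compact simple factors are absent

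By section 3.1, the projection of $\Gamma$ to $S$ is weakly level-matched. Suppose $S$ is non-trivial. Intersecting with a suitable normal factor, we may assume that this lattice $\Gamma_S$ is irreducible [13, Theorem 5.22]. We use Margulis's method of producing closed orbits from mixing.

Choose $A$ as in (F4), and write the algebra of $S$ as $\mathfrak u_+\oplus\mathfrak m\oplus\mathfrak u_-$ according to the sign of $\mathrm{ad}_A$. The metric is non-degenerate on $\mathfrak m$, so there is an arbitrarily small $Y\in\mathfrak m$ with $L(A,Y)\neq0$.

Let $a=e^{sA}$. For $(x,Z,y)\in\mathfrak u_+\oplus\mathfrak m\oplus\mathfrak u_-$ define

$$F_s(x,Z,y)=\exp(\mathrm{Ad}_a^{-1}x+y)\;e^Z\,\exp(-x-\mathrm{Ad}_ay).$$

Then $aF_s=g\,e^{sA+Z}g^{-1}$, with $g=\exp(x+\mathrm{Ad}_ay)$. As $s\to\infty$, the maps $F_s$ converge in $C^1$ near zero to the local diffeomorphism $e^ye^Ze^{-x}$. For large $s$ they have uniformly Lipschitz inverses on a fixed neighbourhood of $1$, which we may assume contains $e^Y$. Since $F_s(0,Y,0)=e^Y$, it follows that for $h$ near $1$

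$$e^{sA}e^Yh\ \text{ is conjugate to }\ e^{sA+Z},\qquad |Z-Y|=O(|\log h|). \tag{3.1}$$

Apply (F4) to bump functions of integral one and radius $O(s^{-2})$, centred at the images of $1$ and $e^{-Y}$. Their Sobolev norms grow polynomially in $s$, so their correlation is positive for every large $s$. Hence $h_1e^{sA}e^Yh_2^{-1}\in\Gamma_S$ for some $h_1,h_2$ within $O(s^{-2})$ of $1$. By (3.1),

$$q(sA+Y)\in\tfrac1{k'}\mathbb Z+O(s^{-1})\qquad\text{for every large real }s,$$

where $k'$ is the denominator for $\Gamma_S$. The left side is a non-constant polynomial in $s$, so this is impossible.

This proves the first part of Theorem 1. For the converse, take simply connected groups $K$ and $N$ for $\mathfrak k$ and $\mathfrak n$, and the lattice $1\times\Gamma_N$ for any rational lattice $\Gamma_N$. The $\mathfrak k$-component of a logarithm is conjugate to an element of the coroot lattice. The $\mathfrak n$-component lies in a fixed rational lattice by (F1). So the spins have bounded denominator. $\square$

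The duality-twist algebras of [1] are solvable, and they are nilpotent only when the twist generator is nilpotent. Elliptic and hyperbolic twists therefore admit no weakly level-matched $\Gamma$. Elliptic twists do exist in string theory as orbifolds [7], so Theorem 1 limits the doubled twisted torus description and does not rule out those backgrounds.

## 4 Polarisations and flux quantisation

In this section $\mathfrak g$ has no compact simple ideal and $\Gamma$ is level-matched. By Theorem 1 we may take $\mathcal G$ to be simply connected and nilpotent. Then $L$ is rational on the rational form defined by $\Gamma$.

### 4.1 Existence of a geometric polarisation

The use of a maximal null ideal follows Bordemann [17]. The new point is that the Narain conditions make this ideal both rational and $D$-dimensional.

Let $\mathfrak i$ be a rational null ideal of dimension $r$. The algebra $W=\mathfrak i^\perp/\mathfrak i$ inherits a level-matched lattice $\Gamma_W$, with compact quotient $\mathcal X_W$. Choose rational ideals $0=\mathfrak i_0\subset\dots\subset\mathfrak i_r=\mathfrak i$ with $\dim\mathfrak i_a=a$. Take a Mal'cev basis adapted to these and to their orthogonal complements. It consists of elements $y_a\in\mathfrak i_a$, a lift of a Mal'cev basis of $\Gamma_W$, and elements $x_a\in\mathfrak i_{a-1}^\perp$. Its Gram matrix is block anti-triangular, so

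$$\mathrm{vol}(\mathcal X)=\mathrm{vol}(\mathcal X_W)\prod_{a=1}^r|L(x_a,y_a)| . \tag{4.1}$$

Nilpotency gives $\log(e^{x_a}e^{y_a})\equiv x_a+y_a$ modulo $\mathfrak i_{a-1}$, which is orthogonal to every term here. Level matching therefore makes each $L(x_a,y_a)$ a non-zero integer.

Now take $\mathfrak i$ maximal. If $[\mathfrak g,W]$ were non-zero, Engel's theorem would give a non-zero rational invariant vector in it. Invariant vectors are orthogonal to $[\mathfrak g,W]$, so this vector would be null and would enlarge $\mathfrak i$. Hence $\mathfrak g$ acts trivially on $W$, and $\Gamma_W$ is an ordinary even lattice. By maximality again, it has no non-zero null vector.

An integral lattice has covolume at least one. By (4.1), every level-matched nilpotent $\mathcal X$ has volume at least one. Consequently, if $\Gamma$ is Narain, then so is $\Gamma_W$ for *every* rational null ideal.

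For maximal $\mathfrak i$, the lattice $\Gamma_W$ is then self-dual of signature $(D-r,D-r)$. An indefinite self-dual lattice contains a non-zero null vector [18, ch. V], so $r=D$.

The subgroup $\widetilde G=\exp\mathfrak i$ is thus maximally isotropic, abelian and normal, and it meets $\Gamma$ cocompactly. So $\mathcal X$ is a $T^D$ bundle over the nilmanifold $\Gamma\widetilde G\backslash\mathcal G$. The $Q$- and $R$-fluxes vanish because $\mathfrak i$ is abelian. This is a globally geometric polarisation, called Type I in [2].

For the converse, take null generators $Z_i,X^i$, dual to each other, in which the only fluxes are rational $f$ and $H$. The rescaling $Z_i\to sZ_i$, $X^i\to X^i/s$ preserves $L$ and sends $(f,H)$ to $(sf,s^3H)$. For a sufficiently divisible integer $s$, the integer span $\Lambda$ of the new basis is closed under each of the finitely many BCH terms. Then $\exp\Lambda$ is a Narain lattice. This proves Theorem 2. $\square$

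### 4.2 Groups of step at most three

Let $\Gamma$ be Narain and $x,y\in\log\Gamma$. Applying (2.4) to $e^xe^{\pm y}$ gives

$$L(x,y)\equiv\tfrac1{12}q([x,y])\pmod1,\qquad q([x,y])\in6\mathbb Z . \tag{4.2}$$

The rational ideal $\mathfrak i=[\mathfrak g,[\mathfrak g,\mathfrak g]]$ is central. It is therefore orthogonal to $[\mathfrak g,\mathfrak g]$, and in particular null. For $w\in\mathfrak i^\perp$,

$$2q([x,w])=-L(w,[x,[x,w]])=0 .$$

By (4.2), all of $\log\Gamma$ pairs integrally with $\log\Gamma\cap\mathfrak i^\perp$. The latter set thus spans an even lattice $\Lambda_W$ in $W=\mathfrak i^\perp/\mathfrak i$. This lattice contains a Mal'cev basis of $\Gamma_W$, which has unit volume by section 4.1. So $\Lambda_W$ is self-dual.

The vector $\log(e^xe^y)-x-y$ pairs integrally with $\Lambda_W$ and equals $\frac12[x,y]$ modulo $\mathfrak i$. Hence $\frac12[x,y]$ projects into $\Lambda_W$, and $q([x,y])\in4\mathbb Z$. Together with (4.2), this gives

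$$q([x,y])\in12\mathbb Z,\qquad L(x,y)\in\mathbb Z . \tag{4.3}$$

A Mal'cev basis of $\Gamma$ therefore spans an even self-dual lattice $\Lambda$, and $\log\Gamma\subset\Lambda$.

The $X_j$-coordinate of $\log(e^{c_{2D}X_{2D}}\cdots e^{c_1X_1})$ is $c_j$ plus a function of $c_{j+1},\dots,c_{2D}$. We have just shown this function to be integer-valued. Solving successively for the $c_j$ gives $\log\Gamma=\Lambda$.

Polarising the first relation of (4.3) in $y$ gives

$$L([x,[x,y]],y')=-L([x,y],[x,y'])\in12\mathbb Z\qquad\text{for all }y'\in\Lambda .$$

By self-duality, $[x,[x,y]]\in12\Lambda$. Closure under (2.3) now forces $\frac12[x,y]\in\Lambda$, which establishes (1.1).

Conversely, (1.1) implies $q([x,y])\in12\mathbb Z$, and hence $[x,[x,y]]\in12\Lambda$ as above. So $\Lambda$ is closed under (2.3), and $\exp\Lambda$ is a level-matched lattice. The triangular form of the coordinates shows that its covolume is that of $\Lambda$, namely one. This proves Theorem 3. $\square$

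### 4.3 Six dimensions

Let $D=3$ and let $\Gamma$ be Narain. By section 4.1 there is a rational maximally isotropic ideal, whose quotient is a three-dimensional nilpotent algebra. In a suitable real basis the only fluxes are $f_{12}{}^3$ and $H_{123}$. So $\mathcal G$ has step at most three, and $\Gamma=\exp\Lambda$ by Theorem 3.

Take any such ideal. Its intersection with $\Lambda$ has a null complement, because $\Lambda$ is even and self-dual. We can therefore choose a basis of $\Lambda$ in which $L$ is off-diagonal, $T_4,T_5,T_6$ span the ideal, and the derived algebra of the quotient lies along $T_3$. The structure constants are then those of section 2.2, for integers $m,n$.

Since $q([x,y])$ is always an integer multiple of $q([T_1,T_2])=mn$, condition (1.1) becomes (2.6). Finally, $\Gamma$ contains $\Gamma_{m,n}$ and has the same covolume, so the two are equal.

*The six-dimensional Narain doubled twisted tori without compact simple factors are therefore exactly the spaces $\Gamma_{m,n}\backslash\mathcal G$ of [2] with $m,n$ even and $3\mid mn$.*

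## 5 Global issues and the duality group

The nilmanifold of [2] has identifications

$$(x,y,z)\sim(x+1,y,z-ny)\sim(x,y+1,z)\sim(x,y,z+1).$$

Its invariant coframe is $\mathrm dx,\ \mathrm dy,\ \mathrm dz+nx\,\mathrm dy$, and $H=m\,\mathrm dx\wedge\mathrm dy\wedge\mathrm dz$. The map

$$(x,y,z)\mapsto\big(x,\ y+x,\ z-\tfrac n2x(x-1)\big)$$

respects the identifications, preserves $H$ and acts on the coframe by a constant matrix. It is thus a large diffeomorphism relating equivalent backgrounds, for every $(m,n)$. It acts on the base winding numbers by $(a,b)\mapsto(a,a+b)$.

An element of $\mathrm{Aut}(\mathcal G;\Gamma_{m,n},L)$ with this action would map the sectors with $(a,b)=(1,0)$ onto those with $(a,b)=(1,1)$, preserving spins. By (2.5), the former all have integer spin, and the latter do so only if (2.6) holds.

If (2.6) does hold, then $\Gamma_{m,n}=\exp\Lambda$. The map $T_1\mapsto T_1+T_2$, $T_5\mapsto T_5-T_4$, fixing the other generators, is then such an automorphism.

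Hence $\mathrm{Aut}(\mathcal G;\Gamma_{m,n},L)$ realises this diffeomorphism if and only if $\Gamma_{m,n}$ is level-matched. The duality group must include such diffeomorphisms, as it does for the torus. The proposal $\mathcal O(\mathbb Z)=\mathrm{Aut}(\mathcal G;\Gamma,L)$ therefore fails for the lattice of [2] whenever (2.6) fails, for instance at $m=n=1$. For the lattices of Theorem 3, by contrast, $\mathrm{Aut}(\mathcal G;\Gamma,L)$ is precisely the stabiliser of $t_{MNP}$ in $O(\Lambda)\cong O(D,D;\mathbb Z)$.

Some questions are not settled here. Above step three, Theorem 2 decides which groups have Narain lattices but does not list the lattices. We have not analysed the volume condition when compact simple factors are present. Level matching is also only a necessary condition for a quantum theory, and further requirements, such as integrality of the Wess–Zumino term, could shorten the list.
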